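# The Krieger-Type of Markov Shifts on a Finite State Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a non-homogeneous Markov measure on a finite state space for which the shift is nonsingular. We show that the conservative part of the shift is a finite union of irreducible subshifts of finite type. On each of them the shift is ergodic, and it either preserves an equivalent Markov measure or is of Krieger-type $\mathrm{III}_1$. No Doeblin condition is assumed. In particular, a conservative Bernoulli shift on finitely many symbols is of type $\mathrm{II}_1$ or $\mathrm{III}_1$, even when its marginals degenerate.

## 1. Introduction and Main Theorems

The question of which Krieger-types occur for a nonsingular shift goes back to Krengel. Kosloff [13] and Danilenko–Lemańczyk [11] showed that a conservative half-stationary Bernoulli shift on two symbols is of type $\mathrm{II}_1$ or $\mathrm{III}_1$. Björklund, Kosloff and Vaes [8] removed half-stationarity, except when the marginals converge to a point mass. In that case they proved that the type is $\mathrm{III}$ and left the subtype open. Berendschot and Vaes [5, Theorem E] showed that this case occurs, with an example of type $\mathrm{III}_1$. They also described the conservative part of a general Bernoulli shift and separated the types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and $\mathrm{III}$ [6, Section 4]. On infinite alphabets the other types do occur [15, 5].

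Less is known for Markov shifts. Let $\mathcal S$ be a finite set, let $X_n$ be the coordinates of $\mathcal S^{\mathbb Z}$, and let $(Tx)_n=x_{n+1}$. A *Markov measure* $\mu$ is given by stochastic matrices $P_n$ and distributions $\pi_n$ with $\pi_nP_n=\pi_{n+1}$, through
$$\mu(X_n=s_0,\dots,X_{n+L}=s_L)=\pi_n(s_0)P_n(s_0,s_1)\cdots P_{n+L-1}(s_{L-1},s_L).$$
If $T$ is nonsingular, the positivity of $\mu(X_n=s,X_{n+1}=s')$ does not depend on $n$. So, after unused states are deleted, there is a $\{0,1\}$-matrix $A$ such that for all $n$,
$$\pi_n(s)>0\qquad\text{and}\qquad P_n(s,s')>0\iff A(s,s')=1 .$$
The support of $\mu$ is then the subshift of finite type (SFT) $X_A$. It is *topologically-mixing* if $A^M>0$ for some $M\ge1$. The *Doeblin condition* is
$$\inf\{P_n(s,s'):n\in\mathbb Z,\ A(s,s')=1\}>0.\tag{D}$$

To our knowledge the following is the strongest earlier result. Ergodicity is due to Kosloff [14], weak mixing to Danilenko [10], and the statements on the type to Avraham-Re'em [4].

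**Theorem A** ([14, 10, 4]). *Let $X_A$ be topologically-mixing, let $\mu$ satisfy (D), and let the shift be nonsingular and conservative. Then the shift is weakly mixing. If $\lim_{|n|\to\infty}P_n$ does not exist, it is of type $\mathrm{III}_1$. If the limit exists, and either $|\mathcal S|=2$ or $X_A$ is the three-state Golden Mean SFT, then either $\mu$ is equivalent to a stationary Markov measure or the shift is of type $\mathrm{III}_1$.*

Our first theorem removes both the restriction on the subshift and the Doeblin condition. We say that $T$ is of *stable type $\mathrm{III}_1$* if its product with every ergodic probability preserving automorphism is ergodic and of type $\mathrm{III}_1$.

**Theorem B.** *Let $\mu$ be a Markov measure whose support is a topologically-mixing SFT $X_A$ on at least two states. If the shift is nonsingular and conservative, then it is weakly mixing and exactly one of the following holds.*

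1. *There is a stochastic matrix $Q$, with $Q(s,s')>0\iff A(s,s')=1$, such that*
$$\sum_{n\in\mathbb Z}\ \sum_{s,s'\in\mathcal S}\big(P_n(s,s')-Q(s,s')\big)^2<\infty .$$
*In this case $\mu$ is equivalent to the stationary Markov measure of $Q$, and the shift is of type $\mathrm{II}_1$.*
2. *The shift is of stable type $\mathrm{III}_1$.*

Mixing and conservativeness can be dropped as well.

**Theorem C.** *Let $\mu$ be any Markov measure on a finite state space for which the shift is nonsingular. Up to null sets, the conservative part of the shift is a finite, possibly empty, disjoint union of irreducible SFTs. On each of them the shift is ergodic, and either the restriction of $\mu$ is equivalent to a stationary Markov measure or the shift is of type $\mathrm{III}_1$.*

Thus the types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\le\lambda<1$, never occur on a finite state space. Taking $P_n(s,s')=\mu_{n+1}(s')$ in Theorem B gives the following.

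**Corollary D.** *Let $\mu=\prod_n\mu_n$ have fully supported marginals on a finite set with at least two elements, and let the shift be nonsingular and conservative. Then either $\sum_n\sum_s(\mu_n(s)-q(s))^2<\infty$ for some strictly positive probability vector $q$, or the shift is of stable type $\mathrm{III}_1$.*

For the group $\mathbb Z$, this settles the case left open in [8, Theorem B]: when $\mu_n(0)\to0$, a conservative Bernoulli shift on two symbols is always of type $\mathrm{III}_1$.

### 1.1. About the Proof

As in [14, 10, 8, 4], a Hopf argument shows that invariant functions of the Maharam extension are also invariant under certain finite rearrangements of coordinates. We use the rearrangements that preserve transition counts, studied for stationary measures in [12, 18]. The exchanges of admissible pairs come from [4], and the idea of discarding a negligible set of return times comes from [8]. Conditioning turns these exchanges into permutations of independent bits, to which the results of Aldous–Pitman [2] and Araki–Woods [3] apply.

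The main new step is the counting argument of Section 7. If the type is not $\mathrm{III}_1$, the sequence $(\log P_n)$ cannot spend much time in each of two nearby regions. It must therefore leave a frequently visited region abruptly, and this makes $\mu$ nearly singular to most of its translates. All losses in the argument are fixed powers of the least transition probability. Conservativeness yields a series that diverges for *every* such power, and this replaces the Doeblin condition.

## 2. Preliminaries

Sets and functions are considered modulo null sets. For a nonsingular automorphism $T$ of a standard probability space $(X,\mu)$, put
$$\omega_m=\frac{d\mu\circ T^{-m}}{d\mu},\qquad \rho_m=\int\sqrt{\omega_m}\,d\mu .$$
Then $0<\rho_m=\rho_{-m}\le1$. The Maharam extension $\widetilde T$ acts on $X\times\mathbb R$, preserves $d\widetilde\mu=e^t\,d\mu\,dt$, and satisfies
$$\widetilde T^{-m}(x,t)=(T^{-m}x,\ t-\log\omega_m(x)).$$
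Let $\mathcal C$ be the conservative part of $T$. We use the following facts; for (F1)–(F3) see [1, 16, 19].

**(F1) Recurrence.** The set $\mathcal C$ is also the conservative part of $T^q$ for every $q\neq0$. For every set $B$, almost every $x\in B\cap\mathcal C$ returns to $B$ infinitely often under $T^q$, and satisfies $\sum_{m\ge0}\omega_m(x)\mathbf 1_B(T^{-m}x)=\infty$.

**(F2) Maharam extensions.** If $V$ is a probability preserving automorphism of $(Y,\eta)$, the conservative part of $\widetilde T\times V$ is $\mathcal C\times\mathbb R\times Y$. An ergodic $T$ is of type $\mathrm{III}_1$ if and only if $\widetilde T$ is ergodic. Type $\mathrm{III}_1$ is unaffected by inducing.

**(F3) Hopf's ratio theorem.** Let $U$ be an automorphism preserving a $\sigma$-finite measure $\lambda$, and let $h>0$ be integrable. The conservative part of $U$ is $\{\sum_{m\ge0}h\circ U^m=\infty\}$. On this set, for bounded $g$,
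$$\frac{\sum_{m=0}^{l}(gh)\circ U^m}{\sum_{m=0}^{l}h\circ U^m}\longrightarrow\mathbb E g\quad\text{a.e.},$$
where $\mathbb E$ is the conditional expectation onto the invariant sets for the finite measure $h\,d\lambda$.

**(F4) Aldous–Pitman** [2, Theorem 1.1]. Let $(\xi_j)$ be independent $\{0,1\}$-valued variables with means $q_j\in(0,1)$ and $\sum_j\min(q_j,1-q_j)=\infty$. Then every event invariant under finite permutations has probability $0$ or $1$.

## 3. Markov Subshifts of Finite Type

From now on $\mu$ is a Markov measure with support $X_A$, and the shift is nonsingular. Let $\mathcal E$ be the set of edges of $A$, and let $\|\cdot\|$ be the maximum norm on $\mathbb R^{\mathcal E}$. Put
$$\theta_n=(\log P_n(\gamma))_{\gamma\in\mathcal E},\qquad \delta_n=\min_{\gamma\in\mathcal E}P_n(\gamma)=e^{-\|\theta_n\|},$$
$$G(N,\epsilon)=\{n\in\mathbb Z:\|\theta_{n+i}-\theta_n\|\le\epsilon\text{ for all }|i|\le N\}.$$
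The measure $\mu\circ T^{-m}$ is Markov with transition matrices $(P_{n+m})_n$. The letters $C,c$ denote positive constants that may change from line to line.

A *block* of length $L$ is a path $u=(u_0,\dots,u_L)$ with $L$ edges. Write $[u]_n=\{x:x_{n+i}=u_i,\ 0\le i\le L\}$, and say that $u$ *occurs at* $n$ in the points of this set. Put $P_n(u)=\prod_{i<L}P_{n+i}(u_i,u_{i+1})$. For $\theta\in\mathbb R^{\mathcal E}$ put $\theta(u)=\sum_{i<L}\theta(u_i,u_{i+1})$.

Following [4], two distinct blocks $u,v$ form an *admissible pair* if they have the same length, the same first symbol and the same last symbol. The *replacement* $\tau:[u]_n\to[v]_n$ overwrites $u$ by $v$. Its Radon–Nikodym derivative is the constant $e^{\Delta_n}$, where
$$\Delta_n=\Delta_n(u,v)=\log\frac{P_n(v)}{P_n(u)}.$$
The pair is *balanced* if $u$ and $v$ traverse each edge equally often. A set is *symmetric* if it is invariant under all balanced replacements.

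For any admissible pair, exchanging an occurrence of $u$ with a disjoint occurrence of $v$ is piecewise a balanced replacement, of the form $uzv\mapsto vzu$.

Let $\mathcal F_n=\sigma(X_i:i\le n)$. The next lemma is the martingale argument of Blackwell–Dubins [9].

**Lemma 3.1.** *If $\nu$ is a probability measure equivalent to $\mu$, then for a.e. $x$,*
$$\frac{\nu(X_{n+1}=x_{n+1}\mid\mathcal F_n)(x)}{P_n(x_n,x_{n+1})}\xrightarrow[|n|\to\infty]{}1 .$$

*Proof.* By Bayes' formula the quotient equals $f_{n+1}/f_n$, where $f_n=\mathbf E_\mu(d\nu/d\mu\mid\mathcal F_n)$. By the forward and backward martingale theorems, $f_n$ has finite positive limits as $n\to\pm\infty$. ∎

**Corollary 3.2.** *For a.e. $x$, every block $w$, every edge $\gamma$ of $w$ and every $i\in\mathbb Z$, we have $\theta_{n+i}(\gamma)-\theta_n(\gamma)\to0$ as $|n|\to\infty$ along the positions at which $w$ occurs in $x$.*

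*Proof.* Suppose that $\gamma=(w_l,w_{l+1})$. Apply Lemma 3.1 at position $n+l$ to $\nu=\mu\circ T^{-(i-l)}$ and to $\nu=\mu\circ T^{l}$. ∎

In particular, if $w$ traverses every edge, then almost surely all but finitely many of its occurrences lie in $G(N,\epsilon)$. If $w$ has length at most $N$ and traverses every edge at least $K$ times, then
$$\mu([w]_m)\le(e\,\delta_m)^K,\qquad m\in G(N,1).\tag{3.1}$$

The following estimates are proved in the Appendix. The second is a quantitative form of [4, Lemma 6.3].

**Proposition 3.3.** *Suppose that $A^M>0$. There is $C$, depending only on $M$, such that the following hold.*

1. *For every $m\in\mathbb Z$,*
$$\sum_{n\in\mathbb Z}\delta_{n-M}\cdots\delta_n\,\min\big(1,\|\theta_{n+m}-\theta_n\|^2\big)\le C\log(1/\rho_m).$$
2. *If $\chi=\theta_{j'}-\theta_j$ satisfies $\|\chi\|\le1$, then*
$$\|\chi\|\le C\,\delta_j^{-M}\max_{(u,v)}|\chi(v)-\chi(u)|,$$
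*where the maximum is over admissible pairs of length $2M$ or $2M+1$.*
3. *If $Q$ is as in Theorem B(1), then $\mu$ is equivalent to the stationary Markov measure of $Q$.*

A *switch* consists of a finite set $\Lambda\subset\mathbb Z$ and two configurations on $\Lambda$, labelled $0$ and $1$. We require that overwriting the first by the second be a bijection between the corresponding cylinders of $X_A$, with constant derivative $e^d$.

Consider switches $(\Lambda_k,d_k)$ with disjoint supports. Let $I(x)$ be the set of $k$ for which $x$ shows one of the two configurations on $\Lambda_k$, and let $\xi_k(x)$ be its label. Let $\Phi(x)$ be obtained from $x$ by resetting all these labels to $0$. The set $I(x)$ depends only on $\Phi(x)$.

**Lemma 3.4.** *Conditionally on $\Phi$, the variables $(\xi_k)_{k\in I}$ are independent, and $\mathbb P(\xi_k=1)/\mathbb P(\xi_k=0)=e^{d_k}$.*

*Proof.* Changing $\xi_k$ from $0$ to $1$ preserves $\Phi$ and all other labels, and multiplies the measure by $e^{d_k}$. So, given $\Phi$ and all other labels, the odds of $\xi_k$ equal the constant $e^{d_k}$. ∎

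## 4. The Hopf Argument

**Theorem 4.1.** *The conservative part $\mathcal C$ is symmetric. Moreover, let $V$ be a probability preserving automorphism of $(Y,\eta)$, and let $F$ be a bounded $\widetilde T\times V$-invariant function on $\mathcal C\times\mathbb R\times Y$. Then every balanced replacement $\tau:[u]_n\to[v]_n$ satisfies*
$$F(\tau x,t-\Delta_n,y)=F(x,t,y)\quad\text{for a.e. }(x,t,y)\text{ with }x\in\mathcal C\cap[u]_n .$$
*In particular, every $T$-invariant subset of $\mathcal C$ is symmetric.*

*Proof.* Let $U=(\widetilde T\times V)^{-1}$. For $z=(x,t,y)$ put
$$h(z)=e^{-2|t|},\qquad W_m(z)=h(U^mz),\qquad \widetilde\tau z=(\tau x,t-\Delta_n,y).$$
The derivative of $\tau$ with respect to $\mu\circ T^{-m}$ is $e^{\Delta_{n+m}}$. Hence $\omega_m(\tau x)=\omega_m(x)e^{\Delta_{n+m}-\Delta_n}$, and
$$U^m\widetilde\tau z=\big(T^{-m}\tau x,\ t-\log\omega_m(x)-\Delta_{n+m},\ V^{-m}y\big).\tag{4.1}$$

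Fix $\epsilon>0$. Call $m\ge0$ *bad* if $|\Delta_{n+m}|>\epsilon$, and *good* otherwise. Let $B_k$ be the set of $x$ in which neither $u$ nor $v$ occurs at $n+m$ for any bad $m\ge k$. Since the pair is balanced, $\theta_j(u)=\theta_j(v)$ for every $j$. So by Corollary 3.2, almost surely $\Delta_j\to0$ along the occurrences of $u$ and of $v$. Thus $B_k$ increases to a conull set.

If $x\in[u]_n\cup[v]_n$ and $m\ge k$ is bad, then $T^{-m}x\notin B_k$. By (F2) and (F3), for a.e. $z$ with $x\in\mathcal C\cap([u]_n\cup[v]_n)$,
$$\limsup_{l\to\infty}\frac{\sum_{m\le l,\ m\text{ bad}}W_m(z)}{\sum_{m\le l}W_m(z)}\le\mathbb E\big(\mathbf 1_{B_k^c\times\mathbb R\times Y}\big)(z)\xrightarrow[k\to\infty]{}0.\tag{4.2}$$
For good $m$, (4.1) gives $e^{-2\epsilon}\le W_m(\widetilde\tau z)/W_m(z)\le e^{2\epsilon}$. So $x\in\mathcal C\cap[u]_n$ implies $\sum_mW_m(\widetilde\tau z)=\infty$, that is, $\tau x\in\mathcal C$. Interchanging $u$ and $v$ shows that $\mathcal C$ is symmetric.

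Now let $g(x,t,y)$ be bounded, depend on finitely many coordinates of $x$, and be $\ell$-Lipschitz in $t$. By (4.1), $|g(U^m\widetilde\tau z)-g(U^mz)|\le\ell\epsilon$ for all large good $m$. Apply (F3) and (4.2) at both $z$ and $\widetilde\tau z$ to get
$$|\mathbb Eg(\widetilde\tau z)-\mathbb Eg(z)|\le\ell\epsilon+(e^{4\epsilon}-1)\|g\|_\infty .$$
As $\epsilon$ is arbitrary, $\mathbb Eg$ is $\widetilde\tau$-invariant. Such functions $g$ are dense in $L^1(h\,d\widetilde\mu\,d\eta)$, the operator $\mathbb E$ is a contraction, and $\widetilde\tau$ is nonsingular. Hence $F=\mathbb EF$ is $\widetilde\tau$-invariant. ∎

## 5. Proof of Ergodicity

**Lemma 5.1.** *Let $B\subset\mathcal C$ be symmetric, and let $\tau:[u]_n\to[v]_n$ be any replacement, not necessarily balanced. Then $\tau x\in B$ for a.e. $x\in B\cap[u]_n$ in which $v$ occurs.*

*Proof.* Let $L$ be the length of $u$. By recurrence, it suffices to treat $x\in B\cap[u]_n\cap[v]_b$ for a fixed $b>n+L$. Put $q=b-n+L+1$. For $j\in(n+q\mathbb Z)\cup(b+q\mathbb Z)$ the intervals $[j,j+L]$ are disjoint. On each of them consider the switch between $u$ and $v$. Its odds are $e^{\Delta_j}$; let $q_j=e^{\Delta_j}/(1+e^{\Delta_j})$.

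By (F1), for a.e. $x$ under consideration there are infinitely many $i$ such that $u$ occurs at $n+qi$ and $v$ occurs at $b+qi$. By Corollary 3.2,
$$\Delta_{n+qi}-\Delta_{b+qi}\to0\quad\text{along these }i.\tag{5.1}$$
On a fibre of $\Phi$ with $\sum_{j\in I}\min(q_j,1-q_j)<\infty$, we have $|\Delta_j|\to\infty$ along $I$. By Borel–Cantelli, almost surely on such a fibre, for all but finitely many $j$ we have $\xi_j=1$ exactly when $\Delta_j>0$. This is incompatible with (5.1), since $\xi_{n+qi}\ne\xi_{b+qi}$ along those $i$.

So the series diverges on the fibre of a.e. $x$ under consideration. Transpositions of labels are piecewise balanced replacements, so they preserve $B$. By Lemma 3.4 and (F4), $B$ has conditional probability $0$ or $1$ on this fibre, and for a.e. $x\in B$ that probability is $1$. Since $\tau$ acts nonsingularly on the fibre, $\tau x\in B$ almost surely. ∎

For a subgraph $A'$ of $A$, let $\mathcal C_{A'}$ be the set of $x\in\mathcal C$ whose set of edges is exactly that of $A'$. These finitely many invariant sets partition $\mathcal C$. By recurrence, $A'$ is irreducible whenever $\mu(\mathcal C_{A'})>0$.

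**Lemma 5.2.** *Almost every $x\in\mathcal C_{A'}$ contains every block of $A'$.*

*Proof.* We induct on the length; the case of length one holds by definition. Suppose that a block $w$ ending in $s$ occurs almost surely on $\mathcal C_{A'}$, and let $(s,s')$ be an edge of $A'$. Let $B$ be the set of $x\in\mathcal C_{A'}$ that do not contain $ws'$. It is invariant, hence symmetric by Theorem 4.1.

For a.e. $x\in B$, some occurrence of $w$ ends at a position $a$, and the edge $(s,s')$ occurs at some position $b$. By recurrence there is $l\ge2$ with $x_{a+l}=x_{b+l}=s$. Then $u=(x_a,\dots,x_{a+l})$ and $v=(x_b,\dots,x_{b+l})$ form an admissible pair. There are countably many possibilities for $(a,u,v)$. So by Lemma 5.1, replacing $u$ by $v$ at $a$ almost surely gives a point of $B$. But that point contains $ws'$. Hence $B$ is null. ∎

**Proposition 5.3.** *If $A^M>0$ and $\mu(\mathcal C_A)>0$, then the shift is conservative and every symmetric set is trivial.*

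*Proof.* Take a block $w$ that traverses every edge at least $M$ times, and let $N$ be its length. By Lemma 5.2, recurrence and Corollary 3.2, with positive probability $w$ occurs at infinitely many positive $m\in G(N,1)$. By Borel–Cantelli and (3.1), the sum of $\delta_m^M$ over these integers $m\in G(N,1)$ diverges. Hence
$$\sum_{m>0}\delta_m\cdots\delta_{m+M-1}=\infty,$$
and the same holds for $m<0$.

Every entry of $P_m\cdots P_{m+M-1}$ is at least $\delta_m\cdots\delta_{m+M-1}$. Restrict $m$ to a residue class modulo $M$ on which the series diverges. Doeblin's contraction estimate then shows that
$$\text{the differences between the rows of }P_a\cdots P_{b-1}\text{ tend to }0\text{ as }b\to\infty\text{ or }a\to-\infty.\tag{5.2}$$

Let $B\subset\mathcal C_A$ be symmetric. By Lemmas 5.1 and 5.2 it is invariant under all replacements. These have constant derivatives, so
$$\mu(B\mid X_a,\dots,X_b)=h_{a,b}(X_a,X_b)$$
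for some function $h_{a,b}$ with values in $[0,1]$. For $b'>b\ge a+M$,
$$h_{a,b}(s,\cdot)=P_b\cdots P_{b'-1}\,h_{a,b'}(s,\cdot).$$
By (5.2), $h_{a,b}$ does not depend on its second variable, so $h_{a,b}(X_a,X_b)=\mu(B\mid X_a)$. The martingale theorem now gives $\mu(B\mid X_a)\to\mathbf 1_B$ in $L^1$ as $a\to-\infty$. For every cylinder $D$, (5.2) yields
$$\mu(B\cap D)=\lim_{a\to-\infty}\int\mu(B\mid X_a)\,\mu(D\mid X_a)\,d\mu=\mu(B)\mu(D).$$
So $B$ is trivial. Taking $B=\mathcal C_A$ shows that $\mathcal C_A$ is conull, and the proposition follows. ∎

**Corollary 5.4.** *Let $A^M>0$, let the shift be conservative, and let $V$ be an ergodic probability preserving automorphism. Then every bounded $\widetilde T\times V$-invariant function that does not depend on $t$ is constant. In particular, $T$ is weakly mixing.*

*Proof.* The set $\mathcal C_A$ contains the cylinder of any block that traverses all edges, so Proposition 5.3 applies. Together with Theorem 4.1, it shows that the function does not depend on $x$ either. It is then a $V$-invariant function of $y$. ∎

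## 6. Matchings and the Maharam Extension

In Sections 6 and 7 we assume that $A^M>0$ and that the shift is conservative. We fix
$$N=3M+1,\qquad K=10M+2 .$$

We begin with a Fourier form of the Araki–Woods lemma [3]; compare [17] and [11, Proposition 1.5]. Convolutions are taken in the variable $t$.

**Lemma 6.1.** *Let $(\xi_k)_{k\ge1}$ be independent bits with odds $e^{d_k}$, where $|d_k|\le\kappa\le1$ and $\sum d_k^2=\infty$. Let $F(\xi,t)$ be bounded, and invariant under each of the maps that change $\xi_k$ from $0$ to $1$ and $t$ to $t-d_k$. If $\widehat\psi$ is smooth with compact support in $\{0<|\zeta|<\pi/\kappa\}$, then $\psi*F=0$.*

*Proof.* Let $F_n=\mathbf E(F\mid\xi_1,\dots,\xi_n)$. For $l>n$ put
$$S=\sum_{n<k\le l}d_k\xi_k,\qquad D=\sum_{n<k\le l}d_k^2 .$$
By invariance, $F(\xi,t)=F(\xi',t+S)$, where $\xi'$ is obtained from $\xi$ by resetting the bits $n<k\le l$ to $0$. Since $\xi'$ and $S$ are independent, $F_n=\sigma*g$, where $\sigma$ is the law of $\mathbf ES-S$ and $\|g\|_\infty\le\|F\|_\infty$.

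A bit $\xi_k$ with mean $q_k$ satisfies
$$|\mathbf Ee^{i\zeta d_k\xi_k}|^2=1-4q_k(1-q_k)\sin^2(\zeta d_k/2).$$
Hence $|\widehat\sigma|\le e^{-cD}$ on the support of $\widehat\psi$. Use Cauchy–Schwarz and Plancherel on $[-D,D]$, and the first moment outside it:
$$\|\psi*\sigma\|_1\le\sqrt{2D}\,\|\psi\|_2\,e^{-cD}+D^{-1}\big(\|t\psi\|_1+\sqrt D\,\|\psi\|_1\big).$$
This tends to $0$ as $l\to\infty$. So $\psi*F_n=0$ for every $n$, and therefore $\psi*F=0$. ∎

An *$\epsilon$-matching* is a finite or infinite family of pairs $(j_k,j_k')$ of elements of $G(N,\epsilon)$, in which no integer is used twice and $\|\theta_{j_k}-\theta_{j_k'}\|\le\epsilon$ for all $k$.

**Proposition 6.2.** *If the shift is not of stable type $\mathrm{III}_1$, there are $\epsilon\in(0,1]$ and $\Gamma<\infty$ such that every $\epsilon$-matching satisfies*
$$\sum_k\delta_{j_k}^{K}\,\|\theta_{j_k}-\theta_{j_k'}\|^2\le\Gamma.\tag{6.1}$$

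*Proof.* By (F2) and Corollary 5.4, for some ergodic $V$ there is a bounded $\widetilde T\times V$-invariant function $F$ that depends on $t$. A bounded function on $\mathbb R$ whose Fourier transform is supported at $0$ is constant. Hence $\psi*F\ne0$ for some $\psi$ with $\widehat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. Choose $\kappa\le1$ such that $\widehat\psi$ is supported in $(-\pi/\kappa,\pi/\kappa)$, and put $\epsilon=\kappa/(6N)$.

Fix an $\epsilon$-matching. For an admissible pair $(u,v)$ of length $L\in\{2M,2M+1\}$, put
$$d_k(u,v)=\Delta_{j_k}(u,v)-\Delta_{j_k'}(u,v).$$
Then $|d_k(u,v)|\le2L\cdot3\epsilon\le\kappa$.

**Claim 6.3.** *If all the integers in the matching are more than $2N$ apart, then $\sum_k\delta_{j_k}^{8M+2}d_k(u,v)^2<\infty$.*

*Proof of the claim.* Let the $k$-th switch change $u$ at $j_k$ and $v$ at $j_k'$ into $v$ at $j_k$ and $u$ at $j_k'$. It is piecewise a balanced replacement, with derivative $e^{d_k(u,v)}$.

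For $j$ in the matching, the intervals $[j-M,j+L+M]$ are disjoint. Condition on all coordinates outside their interiors. By the Markov property, the interiors become independent. Since $A^M>0$, each of $u$ and $v$ can be joined to any boundary values. So each occurs at $j$ with conditional probability at least
$$\prod_{i=j-M}^{j+L+M-1}\delta_i\ge(\delta_j/e)^{4M+1}.$$
Also $\delta_{j_k'}\ge\delta_{j_k}/e$. Thus the events $\{k\in I(x)\}$ are conditionally independent, with probabilities at least $c\,\delta_{j_k}^{8M+2}$.

If the series in the claim diverged, then $\sum_{k\in I(x)}d_k(u,v)^2=\infty$ almost surely. By Theorem 4.1 and Lemma 3.4, we could apply Lemma 6.1 on almost every fibre of $\Phi$, for a.e. $y$. This would give $\psi*F=0$, a contradiction. ∎

We now show that the series in (6.1) converges. By Proposition 3.3(1), for each fixed $m$,
$$\sum_{n\in G(N,\epsilon)}\delta_n^{M+1}\min\big(1,\|\theta_{n+m}-\theta_n\|^2\big)<\infty.\tag{6.2}$$
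This takes care of the pairs with $|j_k-j_k'|\le2N$. Each remaining pair comes within distance $2N$ of at most $8N$ other pairs. So the remaining pairs split into finitely many matchings to which Claim 6.3 applies.

Let $\beta_n=\max_{|i|\le N}\|\theta_{n+i}-\theta_n\|$. By (6.2), $\sum_{n\in G(N,\epsilon)}\delta_n^{M+1}\beta_n^2<\infty$. Moreover,
$$\big|\Delta_n(u,v)-(\theta_n(v)-\theta_n(u))\big|\le2L\beta_n .$$
Proposition 3.3(2) therefore gives
$$\delta_{j_k}^{K}\|\theta_{j_k}-\theta_{j_k'}\|^2\le C\,\delta_{j_k}^{8M+2}\Big(\sum_{(u,v)}d_k(u,v)^2+\beta_{j_k}^2+\beta_{j_k'}^2\Big).$$
The inner sum has finitely many terms, so the right side is summable over the remaining pairs.

It remains to make the bound uniform. Every term of (6.1) is at most $1$. Suppose that the sums over finite matchings are unbounded. Given a matching with $l$ pairs, choose a finite matching whose sum is at least $2l+1$, and delete from it the at most $2l$ pairs that use an integer already used. What is left extends the given matching and increases its sum by at least $1$. Iterating gives a matching with divergent sum, which we have excluded. ∎

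## 7. A Necessary Condition for Conservativeness

Kosloff [13] observed that conservativeness forces $\sum_m\rho_m=\infty$. We need a weighted variant.

**Lemma 7.1.** *For all positive integers $K',N'$ and every $\epsilon'>0$,*
$$\sum_{m\in G(N',\epsilon')}\delta_m^{K'}\rho_m^{1/2}=\infty .$$

*Proof.* Let $w$ traverse every edge at least $2K'$ times. Enlarging $N'$ or decreasing $\epsilon'$ only shrinks $G=G(N',\epsilon')$. So we may assume that $N'$ exceeds the length of $w$ and that $\epsilon'\le1$.

Let $B_k$ be the set of $x$ in which $w$ occurs at no $m\ge k$ outside $G$. By Corollary 3.2 we can choose $k$ with $\mu(B_k\cap[w]_0)>0$. If $x\in[w]_0$, $m\ge k$ and $T^{-m}x\in B_k$, then $m\in G$. So (F1) gives $\sum_{m\in G}\omega_m=\infty$ on $B_k\cap[w]_0$, and hence also $\sum_{m\in G}\omega_m^{3/4}=\infty$ there. On the other hand, by Cauchy–Schwarz and (3.1),
$$\int_{[w]_0}\omega_m^{3/4}\,d\mu\le\mu([w]_m)^{1/2}\rho_m^{1/2}\le(e\,\delta_m)^{K'}\rho_m^{1/2},\qquad m\in G .$$
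Summing over $m\in G$ proves the lemma. ∎

Suppose now that the shift is not of stable type $\mathrm{III}_1$. Take $\epsilon$ and $\Gamma$ from Proposition 6.2, and put $r=\epsilon/8$. For $\phi\in\mathbb R^{\mathcal E}$ and $a=1,2,3$ define
$$H_a=H_a(\phi)=\{n\in\mathbb Z:\|\theta_i-\phi\|\le ar\text{ whenever }|i-n|\le N\}.$$
Note that $H_1\subset H_2\subset H_3\subset G(N,\epsilon)$.

**Lemma 7.2.** *There is $C$ such that for every $k\ge1$ and every $\phi$ with $\|\phi\|\le k$, either $H_2(\phi)$ is cofinite in $\mathbb Z$, or*
$$\sum_{m\in H_1(\phi)}\rho_m^{1/2}\le Ce^{2Kk}.$$

*Proof.* The constants below do not depend on $k$, $\phi$ or $m$. Let
$$H^*=\{n\in H_3:\|\theta_n-\phi\|>2r\}.$$
If $j\in H_1$ and $j'\in H^*$, then $r\le\|\theta_j-\theta_{j'}\|\le4r$ and $\delta_j\ge e^{-k-1}$. Matching elements of $H_1$ with elements of $H^*$, we get from (6.1) that
$$\min(|H_1|,|H^*|)\le\Gamma r^{-2}e^{K(k+1)}.$$
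If $|H_1|$ satisfies this bound, we are done, because $\rho_m\le1$. So assume that $|H^*|\le Ce^{Kk}$.

For $m\in\mathbb Z$ let
$$Z_m=\Big\{n:\ \|\theta_i-\phi\|\le3r\text{ for }n-M\le i\le n,\ \text{ and }\ \|\theta_{n+m}-\theta_n\|>\tfrac r{N+1}\Big\}.$$
By Proposition 3.3(1), $|Z_m|\le Ce^{Kk}\log(1/\rho_m)$.

**Claim 7.3.** *The set $H_2$ consists of $b\le Ce^{Kk}$ maximal intervals.*

*Proof of the claim.* Let $n\in H_2$ and $n+1\notin H_2$. Then $\|\theta_{n+N+1}-\phi\|>2r$. Suppose that $[n+N,n+2N]$ avoids $Z_1$. Induction on $i=n+N,\dots,n+2N$ gives
$$\|\theta_{i+1}-\theta_i\|\le\tfrac r{N+1}\qquad\text{and}\qquad\|\theta_{i+1}-\phi\|\le2r+(i+1-n-N)\tfrac r{N+1}\le3r .$$
So $n+N+1\in H^*$. Thus $H_2$ has at most $|H^*|+(N+1)|Z_1|$ right endpoints. At most one maximal interval has no right endpoint. ∎

**Claim 7.4.** *For every $m\in\mathbb Z$,*
$$\big|\{n\in H_2:n+m\notin H_2\}\big|\le Ce^{Kk}\big(1+\log(1/\rho_m)\big).$$

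*Proof of the claim.* Apart from at most
$$3Nb+(4N+1)|Z_m|+(2N+1)|H^*|$$
exceptions, an element $n\in H_2$ satisfies all of
$$[n-2N,n+N]\subset H_2,\qquad[n-2N,n+2N]\cap Z_m=\emptyset,\qquad[n+m-N,n+m+N]\cap H^*=\emptyset .$$
The first condition gives $\|\theta_i-\phi\|\le2r$ for $i\in[n-3N,n+2N]$. The second then gives $\|\theta_{i+m}-\phi\|\le3r$ for $i\in[n-2N,n+2N]$. Hence $[n+m-N,n+m+N]\subset H_3$, and the third condition gives $n+m\in H_2$. ∎

Let $D=Ce^{Kk}\ge1$, with $C$ large enough for both claims, and suppose that $H_2$ is nonempty and not cofinite. By Claim 7.3 it misses a half-line and contains an interval with at least $|H_2|/D$ elements. So for $m\neq0$ it meets at least $\min(|m|,|H_2|/D)$ residue classes modulo $m$.

Each of these classes has a last element in $H_2$ in the direction of the missing half-line. Apply Claim 7.4 to whichever of $\pm m$ points in that direction. Since $\rho_{-m}=\rho_m$,
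$$\min\big(|m|,\ |H_2|/D\big)\le D\big(1+\log(1/\rho_m)\big),\qquad m\in\mathbb Z .$$
Therefore
$$\rho_m^{1/2}\le e^{1/2}\Big(e^{-|m|/(2D)}+e^{-|H_2|/(2D^2)}\Big),$$
where the second term is absent if $H_2$ is infinite. Summing over $m\in H_2\supset H_1$ gives at most $CD^2$. ∎

## 8. Proofs of the Main Theorems

*Proof of Theorem B.* Weak mixing is Corollary 5.4. By Proposition 3.3(3), the summability condition in (1) implies equivalence to the stationary Markov measure of $Q$. So it implies type $\mathrm{II}_1$ and excludes (2). It remains to prove (1) when (2) fails, and we use the notation of Section 7.

Suppose first that no $H_2(\phi)$ is cofinite. Cover $\{\|\phi\|\le k\}$ by at most $Ck^{|\mathcal E|}$ balls of radius $r/2$ with centres in that set. Every $m\in G(N,r/2)$ with $\|\theta_m\|\le k$ belongs to $H_1(\phi)$ for one of the centres $\phi$. Group the integers $m$ according to $k-1\le\|\theta_m\|<k$. Lemma 7.2 gives
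$$\sum_{m\in G(N,r/2)}\delta_m^{2K+1}\rho_m^{1/2}\le C\sum_{k\ge1}e^{-(2K+1)(k-1)}\,k^{|\mathcal E|}\,e^{2Kk}<\infty .$$
This contradicts Lemma 7.1.

So some $H_2=H_2(\phi)$ is cofinite. In particular $(\theta_n)$ is bounded, and $\inf_n\delta_n>0$. Choose a limit point $\theta_\infty$ and positive integers $j_1'<j_2'<\cdots$ in $H_2$ with $\sum_l\|\theta_{j_l'}-\theta_\infty\|^2<\infty$. Enumerate the other elements of $H_2$ as $j_1,j_2,\dots$.

The pairs $(j_l,j_l')$ form an $\epsilon$-matching. By (6.1), $\sum_l\|\theta_{j_l}-\theta_{j_l'}\|^2<\infty$, and hence
$$\sum_{n\in\mathbb Z}\|\theta_n-\theta_\infty\|^2<\infty .$$
The matrix with entries $Q(\gamma)=e^{\theta_\infty(\gamma)}$ on the edges and $0$ elsewhere is stochastic and satisfies (1). ∎

*Proof of Theorem C.* Fix $A'$ with $\mu(\mathcal C_{A'})>0$, and recall that $A'$ is irreducible. Let $\mu'=\mu(\,\cdot\mid X_{A'})$. For each $n$, the set $X_{A'}$ is the intersection of an event in $\sigma(X_i:i\le n)$ with an event in $\sigma(X_i:i\ge n)$. So $\mu'$ is again Markov. It is nonsingular for the shift, and its support is $X_{A'}$.

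If $X_{A'}$ is a single periodic orbit, then $\mu'$ is equivalent to the uniform measure on it, which is a stationary Markov measure.

Otherwise let $p$ be the period of $A'$, and let $X'$ be the set of $x\in X_{A'}$ with $x_0$ in a fixed cyclic class. Code $x\in X'$ by the blocks $(x_{np},\dots,x_{(n+1)p})$, $n\in\mathbb Z$. This turns $T^p$ into the shift, and $\mu'(\,\cdot\mid X')$ into a Markov measure supported on a topologically-mixing SFT. By Lemma 5.2, almost every point of $\mathcal C_{A'}\cap X'$ contains all edges of the new SFT. These points lie in the conservative part of $T^p$. By Proposition 5.3, $T^p$ is conservative on all of $X'$, so Theorem B applies to it.

The transformation $T$ on $X_{A'}$ is a tower of height $p$ over $T^p|_{X'}$. It is therefore conservative and ergodic, and $X_{A'}=\mathcal C_{A'}$ modulo $\mu$. This gives the decomposition of $\mathcal C$. Moreover, $T$ on $X_{A'}$ is either of type $\mathrm{III}_1$ or preserves a probability measure $\nu$ equivalent to $\mu'$.

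In the latter case we check that $\nu$ is Markov. Let $(P_n')$ be the transition matrices of $\mu'$, and put $g(x)=\nu(X_1=x_1\mid\mathcal F_0)(x)$. By Lemma 3.1,
$$g\circ T^n-P_n'(X_n,X_{n+1})\to0\quad\text{a.e.}$$
Since $\nu$ is invariant, $P_n'(X_0,X_1)\to g$ in $\nu$-probability. Hence $g=Q(X_0,X_1)$ for any subsequential limit $Q$ of $(P_n')$ as $n\to\infty$. So $\nu(X_1=s\mid\mathcal F_0)=Q(X_0,s)$ whenever the left side is positive. Both sides sum to $1$ over $s$, so the equality holds for every $s$. ∎

## 9. Examples

**Failure of the Doeblin condition.** By [5, Theorem E] there is a conservative Bernoulli shift on $\{0,1\}$ with $\mu_n(0)\to0$. Its product with any mixing stationary finite-state Markov chain is a conservative Markov shift on a topologically-mixing SFT that violates (D). Theorem B applies to it, and Theorem A does not.

**A proper conservative part.** On $\{0,1,2\}$ let $\mu_n(2)=2^{-|n|-1}$ and $\mu_n(0)=\mu_n(1)$. The shift is nonsingular for $\prod_n\mu_n$, by Kakutani's criterion. The set $\{0,1\}^{\mathbb Z}$ has positive measure, and the restricted measure is invariant. Almost every other point contains the symbol $2$ a finite, nonzero number of times, and so lies in the dissipative part. Thus the conservative part in Theorem C can be a proper subshift even when the support is a full shift.

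**Infinite state spaces.** Finiteness of the state space cannot be dropped. On infinite base spaces, Bernoulli shifts of types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$ exist for all $0\le\lambda<1$ [15, 5].

## Appendix. Estimates for Markov Measures

*Proof of Proposition 3.3(1).* Let $R_n(s,s')=\sqrt{P_n(s,s')P_{n+m}(s,s')}$, and let $\|\cdot\|_{\mathrm{row}}$ denote the maximal row sum, which is submultiplicative. By Jensen's inequality, $\rho_m$ is at most the Hellinger affinity of the restrictions of $\mu$ and $\mu\circ T^{-m}$ to the coordinates in $[a,b]$. Hence
$$\rho_m\le\|R_a\cdots R_{b-1}\|_{\mathrm{row}}.$$
The $s$-th row sum of $R_n$ is $1-h_n(s)$, where
$$h_n(s)=\tfrac12\sum_{s'}\Big(\sqrt{P_n(s,s')}-\sqrt{P_{n+m}(s,s')}\Big)^2 .$$
Keeping only the edge on which $\|\theta_{n+m}-\theta_n\|$ is attained, we get
$$\sum_sh_n(s)\ge c\,\delta_n\min\big(1,\|\theta_{n+m}-\theta_n\|^2\big).$$
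The arithmetic–geometric mean inequality, applied to each path, gives the entrywise bound
$$R_{n-M}\cdots R_{n-1}\le\tfrac12\big(P_{n-M}\cdots P_{n-1}+P_{n+m-M}\cdots P_{n+m-1}\big).$$
The right side is stochastic, with all entries at least $\frac12\delta_{n-M}\cdots\delta_{n-1}$. Therefore
$$\|R_{n-M}\cdots R_n\|_{\mathrm{row}}\le1-c\,\delta_{n-M}\cdots\delta_n\min\big(1,\|\theta_{n+m}-\theta_n\|^2\big).$$
Multiply these bounds over $n$ in one residue class modulo $M+1$, take logarithms, and sum over the $M+1$ classes. ∎

*Proof of Proposition 3.3(2).* Let $D$ be the maximum in the statement. Fix a state $o$. For each state $s$ choose blocks $p_s$ from $o$ to $s$ and $q_s$ from $s$ to $o$, both of length $M$. Put $g(s)=\chi(p_s)$.

The values of $\chi$ on any two loops at $o$ of length $2M$ differ by at most $D$, and likewise for length $2M+1$. So there are numbers $c_0,c_1$ such that for every edge $(s,s')$,
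$$|\chi(p_s)+\chi(s,s')+\chi(q_{s'})-c_1|\le D,\qquad|\chi(p_{s'})+\chi(q_{s'})-c_0|\le D .$$
With $\alpha=c_1-c_0$, this gives
$$|\chi(s,s')-\alpha-g(s')+g(s)|\le2D .$$
Since $P_{j'}$ is stochastic, $\sum_{s'}P_j(s,s')e^{\chi(s,s')}=1$ for each $s$. Evaluating at a maximum and at a minimum of $g$ gives $|\alpha|\le2D$. Thus
$$|\chi(s,s')-g(s')+g(s)|\le4D.\tag{A.1}$$
Let $s$ maximize $g$, and let $O=\max g-\min g$. All entries of $P_j^M$ are at least $\delta_j^M$, so (A.1) gives
$$1=\sum_{s'}P_{j'}^M(s,s')\le e^{4MD}\sum_{s'}P_j^M(s,s')e^{g(s')-g(s)}\le e^{4MD}\big(1-\delta_j^M(1-e^{-O})\big).$$
Hence $\delta_j^M(1-e^{-O})\le4MD$. Since $O\le2M\|\chi\|\le2M$, it follows that $O\le C\delta_j^{-M}D$. Now apply (A.1). ∎

*Proof of Proposition 3.3(3).* This is a form of the criterion in [4, Theorem 5.2]; see also [7]. We include the short argument. Since $P_n\to Q$ as $|n|\to\infty$, we have $\inf_n\delta_n>0$. So the marginals of $\mu$ and of the stationary measure $\mu_Q$ are bounded below.

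By the chain rule, the relative entropy of the restrictions of $\mu$ and $\mu_Q$ to any finite interval, in either order, is at most
$$C+C\sum_{n}\sum_{s,s'}\big(P_n(s,s')-Q(s,s')\big)^2 ,$$
where $C$ now depends on $\mu$ and $Q$. Both martingales of densities are therefore uniformly integrable, and the two measures are equivalent. ∎
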